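\documentclass[12pt]{amsart}
\usepackage{amssymb, enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newenvironment{enumeratea}
{\begin{enumerate}[\upshape (a)]}
{\end{enumerate}}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kbar}{\overline{k}}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\sym}{Sym}

\begin{document}

\title[The Kresch--Vistoli covering theorem]{
   A short proof of the Kresch--Vistoli covering theorem
}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction} \label{s.intro}

The subject of this note is the theorem of Kresch and Vistoli
\cite[Theorem~2.1]{KV}, which provides a finite flat cover by a scheme for
every separated Deligne--Mumford quotient stack with quasi-projective
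moduli space. The cover is singular only above the singular points of the
stack. We give a simpler proof, valid over any field and with no tameness
hypothesis.

Kresch and Vistoli find the cover of a stack $X$ inside a fiber power of a
projective bundle over $X$. They show that the moduli space of this fiber
power is quasi-projective by descending a line bundle, with the help of a
spectral sequence, and checking its ampleness. They then lower the fiber
dimension by one hypersurface at a time. At each step they use the
boundedness of the family of components of the fibers, the finiteness of
the set of their Hilbert polynomials, and a uniform vanishing theorem for
their ideal sheaves. The later versions known to us also proceed by
slicing: see Deshmukh, Hogadi and Mathur \cite[Section~4]{DHM} for stacks
with finite diagonal, and Casalaina-Martin and Zhjeqi
\cite[Theorem~5.8]{CMZ} and Wang \cite[Proposition~3.2]{Wa} for covers with
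additional transversality properties. Gabber, Liu and Lorenzini \cite{GLL}
construct finite quasi-sections by hypersurfaces over an arbitrary affine
base.

We keep the plan of \cite{KV}, which is to cut out the cover in a smooth
projective fibration over $X$, away from the points with nontrivial
stabilizer. The difference is that we choose all the equations at once and
never examine the components of a fiber. Suppose that the base has
dimension $n$ and the fibers have dimension $r$. The $(n+1)$-tuples of
distinct points lying in a common fiber depend on at most $n+(n+1)r$
parameters, and $r$ equations impose $(n+1)r$ conditions on them. So at most
$n$ parameters remain, whereas a curve in a fiber would supply $n+1$. This
count replaces the induction, the bounded families, the Hilbert polynomials
and the vanishing theorem. We also work with a single projective bundle,
whose moduli space is the $\proj$ of an algebra of invariants, so that no
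line bundle has to be descended. The resulting proof uses no cohomology.

The ingredients have well-known antecedents. Counting tuples of distinct
points is the idea behind multijet transversality \cite[Chapter~II]{GG},
and finer estimates for systems of equations vanishing on a curve are given
by Tseng \cite{Ts}. Shrinking the non-free locus by repeating a
representation is the device of Totaro \cite{To} and of Edidin and Graham
\cite{EG}. The possibility of obtaining quasi-projectivity from invariant
theory is mentioned in \cite{KV}, and for tame stacks the description as a
$\proj$ appears in \cite[Section~3.1]{BOW}. The tangent space count below
is the usual proof of Bertini's theorem. We prove what we need of all these.

\section{Results} \label{s.results}

By a \emph{quotient stack} over a field $k$ we mean a stack $[W/H]$, with
$W$ an algebraic space and $H$ a closed subgroup scheme of some
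$\mathrm{GL}_{s,k}$.

\begin{thm}[Kresch--Vistoli] \label{thm.cover}
Let $k$ be a field and $X$ a separated Deligne--Mumford stack of finite type
over $k$. Suppose that $X$ is a quotient stack and that its coarse moduli
space $M$ is quasi-projective. Then there is a finite, flat, surjective,
local complete intersection morphism $p\colon Z\to X$, where $Z$ is a
quasi-projective scheme and
\[
   \operatorname{Sing} Z = p^{-1}(\operatorname{Sing} X).
\]
\end{thm}

\begin{remark}
Over an imperfect field, $\operatorname{Sing}$ can mean either the
non-regular locus or the non-smooth locus. The cover that we construct
satisfies the equality in both senses.
\end{remark}

\begin{remark}
The applications to the Brauer map in \cite[Theorems~2.2 and~2.4]{KV} use
Theorem~\ref{thm.cover} only through its statement, and we do not repeat
them.
\end{remark}

\section{Proofs of results} \label{s.proofs}

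Fix an algebraic closure $\kbar$ of $k$. Unless we say otherwise,
\emph{point} means $\kbar$-valued point. Besides elementary dimension theory
and commutative algebra, we use three standard facts.

\begin{enumerate}[\upshape (F1)]
\item Let $X$ be a separated Deligne--Mumford stack of finite type over
$k$, with moduli space $M$. Then $M$ has an \'etale cover by affine schemes
$\spec A^G$ over which $X$ becomes $[\spec A/G]$, where $G$ is a finite
group acting on a finitely generated $k$-algebra $A$
\cite[Lemmas~2.2.2 and~2.2.3]{AV}.

\item If a finite group $G$ acts on a finitely generated $k$-algebra $C$,
then $C^G$ is finitely generated. The morphism $\spec C\to\spec C^G$ is
finite and surjective, its geometric fibers are the orbits, and it is a
$G$-torsor away from the image of the points with nontrivial stabilizer
\cite[Expos\'e~V, Sections~1 and~2]{SGA}.

\item Let $Y\to Y'$ be a flat morphism of finite type of noetherian
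schemes, and let $y\in Y$. If elements $g_1,\dots,g_r$ of the maximal ideal
of $\cO_{Y,y}$ form a regular sequence on the fiber through $y$, then they
form a regular sequence in $\cO_{Y,y}$, and their zero scheme is flat over
$Y'$ at $y$ \cite[IV, 11.3.8]{EGA}.
\end{enumerate}

We begin with the count described in the introduction.

\begin{lemma} \label{lem.count}
Assume $k=\kbar$. Let $U\subset\PP^N$ be a locally closed subscheme, and let
$U\to M$ be a morphism to a $k$-scheme of finite type of dimension $n$, with
fibers of dimension at most $r$, where $r\ge1$. Let $S\subset U$ be a closed
subset with $\dim S<r$. Fix $d\ge\max(n,1)$, and let $\Gamma$ be the vector
space of $r$-tuples $f=(f_1,\dots,f_r)$ of forms of degree $d$ on $\PP^N$.
For all $f$ in a dense open subset of $\Gamma$, the zero scheme
$Z\subset U$ of $f$ has the following properties.
\begin{enumeratea}
\item $Z$ does not meet $S$.
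\item The fibers of $Z\to M$ are finite.
\item At every point $z$ of $Z$, the differentials of $f_1,\dots,f_r$ are
linearly independent on the Zariski tangent space $T_zU$.
\end{enumeratea}
\end{lemma}

\begin{proof}
Let $T$ be a $k$-scheme of finite type, and let $I\subset T\times\Gamma$ be
a closed subset whose fiber over each point of $T$ is a linear subspace of
codimension $c$. Then $\dim I\le\dim T+\dim\Gamma-c$. So for general $f$ the
fiber $I_f\subset T$ satisfies
\begin{equation} \label{e.count}
   \dim I_f\le\dim T-c,
\end{equation}
and in particular it is empty if $\dim T<c$. We apply this three times.

(a) Take $T=S$, and define $I$ by the condition $f(u)=0$. Here
$c=r>\dim T$.

(b) Take for $T$ the open subscheme of the $(n+1)$-fold fiber product
$U\times_M\dots\times_M U$ consisting of tuples $(u_0,\dots,u_n)$ of
distinct points, so that $\dim T\le n+(n+1)r$. Define $I$ by
$f(u_0)=\dots=f(u_n)=0$. For each $j$, a suitable product of $d\ge n$ linear
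forms vanishes at every $u_i$ except $u_j$. Hence $c=(n+1)r$, and
\eqref{e.count} gives $\dim I_f\le n$. If a fiber of $Z\to M$ contained a
curve, the tuples of distinct points of that curve would form a subset of
$I_f$ of dimension $n+1$.

(c) For $0\le e\le N$, let $U_e$ be the reduced locally closed subscheme of
$U$ where $\dim T_uU=e$. Then $\dim U_e\le e$, and $\Omega_{U/k}$ restricts
to a vector bundle on $U_e$. Take $T=U_e\times\PP^{r-1}$, and impose at
$(u,\lambda)$ the closed conditions
\[
   f(u)=0,\qquad \sum\lambda_i\,\mathrm{d}f_i=0\ \text{ on } T_uU.
\]
Forms of degree $d$ take arbitrary values in $\cO_{U,u}/\mathfrak{m}_u^2$,
so $c=r+e>\dim T$. Thus $I_f$ is empty for every $e$, as required.
\end{proof}

The second lemma supplies the scheme $U$.

\begin{lemma} \label{lem.proj}
Let $X$ be as in Theorem~\ref{thm.cover}, with moduli space
$\pi\colon X\to M$. For a vector bundle $E$ on $X$, put
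\[
   P=\proj_X(\sym E),\qquad U=\proj_M(\pi_*\sym E).
\]
Then $U$ is projective over $M$, and there is a morphism $q\colon P\to U$
over $M$ which identifies isomorphism classes of points of $P$ with points
of $U$. The image $S\subset U$ of the locus with nontrivial stabilizers is
closed, and $q$ is an isomorphism over $U\smallsetminus S$.
\end{lemma}

\begin{proof}
Over a chart as in (F1), $\sym E$ is a finitely generated graded $A$-algebra
$B$ with an action of $G$, and $P$ and $U$ become $[\proj B/G]$ and
$\proj B^G$. By (F2), $B^G$ is finitely generated. Hence $\pi_*\sym E$ is a
graded $\cO_M$-algebra of finite type, equal to $\cO_M$ in degree $0$, and
its $\proj$ is projective over $M$.

A homogeneous element $b\in B_+$ is a root of $\prod_{g\in G}(t-gb)$, whose
non-leading coefficients lie in $B^G_+$. So the open sets $\spec B_{(h)}$,
with $h\in B^G_+$ homogeneous, cover $\proj B$. This means that the
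homomorphism $\pi^*\pi_*\sym E\to\sym E$ defines a morphism $q$ on the whole
of $P$. Since $(B^G)_{(h)}=(B_{(h)})^G$, \'etale locally on $U$ this
morphism is $[\spec C/G]\to\spec C^G$, with $C=B_{(h)}$. The points of
$\spec C$ with nontrivial stabilizer form a closed set, and the remaining
assertions follow from (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.cover}]
We may suppose $X$ nonempty; put $n=\dim M$. Write $X=[W/H]$ with
$H\subset\mathrm{GL}_s$ and $s\ge1$. The standard representation gives a
vector bundle $V$ on $X$ such that the finite stabilizer group $G_x$ of each
point $x$ acts faithfully on $V(x)$. Apply Lemma~\ref{lem.proj} to
\[
   E=(V\oplus\cO_X)^{\oplus(n+1)},
\]
and call $r+1$ the rank of $E$. The fiber $P_x\cong\PP^r$ of $P\to X$ is the
space of lines in $E(x)^\vee$. It maps onto the fiber of $U$ over $\pi(x)$,
and the fibers of this map are the $G_x$-orbits. So $U\to M$ has fibers of
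dimension $r$.

An element $g\ne1$ of $G_x$ does not act as a scalar on
$V(x)^\vee\oplus\kbar$, so its eigenspaces in $E(x)^\vee$ have codimension
at least $n+1$. Its fixed locus in $P_x$ therefore has dimension at most
$r-n-1$. The same bound follows for the fibers of $S\to M$, whence
$\dim S<r$.

As $M$ is quasi-projective, so is $U$. Embed $U$ in $\PP^N$ and apply
Lemma~\ref{lem.count} over $\kbar$. The separable closure of $k$ is
infinite, so we can choose $f$ with coefficients in a finite separable
extension $k'$ of $k$. Since $X_{k'}\to X$ is finite, \'etale and
surjective, a cover of $X_{k'}$ with the required properties is also such a
cover of $X$. So we extend scalars throughout and assume $k'=k$.

Let $Z\subset U$ be the zero scheme of $f$; it is a quasi-projective scheme.
By (a), $q^{-1}(Z)\to Z$ is an isomorphism. Thus $Z$ is also a closed
substack of $P$, cut out by $r$ sections of $q^*\cO(d)$, and the projection
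$p\colon Z\to X$ is representable and proper. The line bundle $q^*\cO(d)$ is
ample on $P_x$, because $P_x\to\PP^N$ is finite. So the fiber of $p$ over
$x$ is the zero scheme of $r$ forms of positive degree on $\PP^r$, and it is
nonempty. It is finite by (b). Hence $p$ is finite and surjective. Moreover,
$r$ equations that define a finite subscheme of $\PP^r$ form a regular
sequence at each of their common zeros. By (F3), applied over an \'etale
chart of $X$, the morphism $p$ is flat and $Z\to P$ is a regular immersion.
As $P\to X$ is smooth, $p$ is a local complete intersection morphism.

It remains to compare the singular loci. They are closed, so it suffices to
consider a closed point $z$ of the scheme $Z$. If $Z$ is regular at $z$,
then $X$ is regular at $p(z)$, since regularity descends along flat local
homomorphisms. Conversely, suppose that $X$ is regular at $p(z)$. Then $P$
is regular at $z$, that is, $\cO_{U,z}$ is regular. By (c), the $r$ local
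equations of $Z$ have linearly independent images in
$\Omega_{U/k}\otimes k(z)$, and therefore also in
$\mathfrak{m}_z/\mathfrak{m}_z^2$. They are thus part of a regular system
of parameters of $\cO_{U,z}$, and $Z$ is regular at $z$. This proves the
equality for the non-regular loci. The same argument, after extension of
scalars to $\kbar$, proves it for the non-smooth loci.
\end{proof}

\begin{remark}
The bound $d\ge n$ in Lemma~\ref{lem.count} is sharp. Take $M=\PP^n$ and
$U=\PP^1\times\PP^n$, with its Segre embedding. A form of degree $d$
restricts to $\sum_{i=0}^d a_i(y)\,t_0^it_1^{d-i}$, where the $a_i$ are
forms of degree $d$ on $\PP^n$. If $0<d<n$, these $d+1$ forms have a common
zero, so every hypersurface of degree $d$ contains a fiber of $U\to M$.
\end{remark}

\end{document}
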